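\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}

\title{\textbf{Phase Separation in the $t$--$J$ Model at Small Exchange Coupling and High Magnetisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
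\maketitle

\begin{abstract}
The $t$--$J$ model describes holes moving through a quantum antiferromagnet. Emery, Kivelson and Lin conjectured that, however small the exchange coupling $J$, a low density of holes does not dissolve in the antiferromagnet but collects in a separate phase.

We prove this on the square and cubic lattices in a magnetic field $h=(2d-\eta)J$ slightly below saturation, for $\eta$ small and fixed and all sufficiently small $J$. The ground state energy is exactly affine in the hole density on an interval $[0,\delta_c]$. The coexisting phases are the undoped magnet and a fully polarised Fermi gas, and holes and down spins segregate in every ground state.

The mechanism is self-trapping: a hole polarises the medium to lower its kinetic energy, and polarised regions merge because their boundary has a positive surface tension. The conjecture at zero magnetisation remains open.
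\end{abstract}

\tableofcontents

\section{Introduction}

The standard description of a doped Mott insulator is the $t$--$J$ model. Electrons hop on the torus $\La=(\mathbf Z/n\mathbf Z)^d$, with $n$ even and $d\in\{2,3\}$, and no site may be doubly occupied. With hopping amplitude $t=1$ the Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{xy}\sum_{\sigma}\big(\tilde c^*_{x\sigma}\tilde c_{y\sigma}+\tilde c^*_{y\sigma}\tilde c_{x\sigma}\big)
+J\sum_{xy}\Big(\mathbf S_x\cdot\mathbf S_y-\frac{n_xn_y}{4}\Big)+hM .
\end{equation}
The sums run over the edges of $\La$, the $\tilde c_{x\sigma}$ are the electron operators compressed to the states without double occupancy, and $J>0$. The operator $M$ counts the electrons with spin down, so at fixed particle number $hM$ is a Zeeman term. Empty sites are called holes, and $N$ is their number.

Without holes, \eqref{H} is the Heisenberg antiferromagnet. It is fully polarised only from the saturation field $h=2dJ$ on. A hole has the opposite tendency. For $J=0$ and one hole, the ground state is a saturated ferromagnet \cite{Na,Ta}. For small $J$ the hole is expected to surround itself with a ferromagnetic bubble \cite{WA}.

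Visscher \cite{Vi}, for the Hubbard model, and Emery, Kivelson and Lin \cite{EKL} argued that at positive hole density these bubbles merge. The system should then split into an undoped magnet and a hole-rich ferromagnet, no matter how small $J$ is. Their argument is variational and bounds the energy from above. The open problem is the matching lower bound.

Numerical studies at $h=0$ disagree. Some find separation for all $J$ \cite{HM}, others only above a threshold \cite{PLR,CBS}, and \cite{EBHA,Ma} support it at very small $J$. The closest rigorous result is the segregation theorem of Freericks, Lieb and Ueltschi \cite{FLU} for the Falicov--Kimball model, in which one species is immobile. Ueltschi \cite{Ue} treated the Hubbard model in which one species hops much more slowly than the other. When both species hop equally, even the ferromagnetic phase is in question, since Nagaoka's theorem can fail with two holes; see \cite[Section 3C]{Li}. We know of no proof of phase separation in \eqref{H} at small $J$, for any field.

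We give such a proof for
\begin{equation}\label{field}
h=(2d-\eta)J ,
\end{equation}
where $\eta>0$ is small but independent of $J$. The formula predicted by the variational argument turns out to be exact in the thermodynamic limit, with no remainder in $J$. Our method needs $\eta$ small. It does not reach $h=0$ with unconstrained magnetisation, which is the original setting of \cite{EKL}, and it does not cover the Hubbard model.

The starting point is the mechanism by which Sok \cite{So} binds an electron in the Bogoliubov--Dirac--Fock vacuum. A particle added to a filled sea polarises it. The competition between the kinetic energy and the response of the sea then selects a large length, on which the problem becomes a continuum one. Here the sea is the undoped magnet. Polarising a region of size $R$ costs $J\kappa R^d$, where $\kappa$ is defined in \eqref{kappa}, and confining a hole to it costs $R^{-2}$. Hence $R\approx(J\kappa)^{-1/(d+2)}$. In \cite{So} a binding inequality keeps one particle in one piece. We need such an inequality for arbitrarily many holes, and it takes the form of a positive surface tension.

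The estimates differ from those of \cite{So}, and several have classical ancestors. Lemma \ref{fermi} is a Berezin--Li--Yau inequality \cite{Be,LY} with a surface term, in the spirit of \cite{FLU}. The counting of paths comes from the comparison theory of Markov chains \cite{DS}. Lemma \ref{average} adapts the Calder\'on--Zygmund and Whitney constructions \cite{St}. At the mean-field level, the analogous demixing of bosons and fermions is described in \cite{VPS}.

Section \ref{main} states the results. Section \ref{prelim} introduces the representation of the model, the length scales and the basic lemmas. The theorems are proved in Section \ref{proofs}. Two one-body lemmas are proved in Appendices \ref{appA} and \ref{appB}.

\section{Description of the model and main results}\label{main}

Let $\cE(\delta)$ be the limit of the ground state energy per site of $H$ as $n\to\infty$ and $N/|\La|\to\delta$. By the usual subadditivity argument this limit exists and is convex in $\delta$. We first describe the two competing phases.

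The undoped phase has energy
\begin{equation}\label{kappa}
\cE(0)=-J\kappa ,
\end{equation}
where $\kappa=\kappa(\eta)$ does not depend on $J$. Lemma \ref{magnet} shows that $\eta^2/(8d)\le\kappa\le\eta$.

When all spins are up, the holes are free fermions. We write
\[
\omega(k)=\sum_{j=1}^d(2-2\cos k_j),\qquad
P(\mu)=\int_{[-\pi,\pi]^d}(\mu-\omega(k))_+\frac{dk}{(2\pi)^d},\qquad \delta(\mu)=P'(\mu).
\]
The polarised Fermi gas of density $\delta(\mu)$ has energy $\cE_F(\delta(\mu))=-P(\mu)+(\mu-2d)\delta(\mu)$. We define $\mu_c$ and $\delta_c$ by
\[
P(\mu_c)=J\kappa,\qquad \delta_c=\delta(\mu_c).
\]
For small $J$, $\delta_c$ is of order $(J\kappa)^{d/(d+2)}$. For $d=2$ we have $\delta_c\sim(J\kappa/2\pi)^{1/2}$.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$. There is $\eta_0>0$, and for each $\eta\in(0,\eta_0)$ there is $J_0>0$, such that for $0<J<J_0$ and $h=(2d-\eta)J$,
\[
\cE(\delta)=\begin{cases}-J\kappa+(\mu_c-2d)\,\delta,&0\le\delta\le\delta_c,\\[2pt] \cE_F(\delta),&\delta_c\le\delta\le\delta(2\mu_c).\end{cases}
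\]
\end{theorem}

Thus the hole density jumps from $0$ to $\delta_c$ as a function of the chemical potential. The next theorem shows that the ground states themselves separate. We denote by $n^h_x$ and $\nu_x$ the projections onto a hole and onto a down spin at $x$.

\begin{theorem}\label{T2}
Under the same assumptions, consider states with $N/|\La|\to\delta$ and $\langle H\rangle/|\La|\to\cE(\delta)$, for instance ground states.
\begin{enumerate}
\item If $0<\delta<\delta_c$, then $\liminf\langle M\rangle/|\La|>0$, and yet for every $z\in\mathbf Z^d$
\[
\lim_{n\to\infty}\frac1{|\La|}\sum_{x\in\La}\langle n^h_x\,\nu_{x+z}\rangle=0 .
\]
\item If $\delta_c<\delta\le\delta(2\mu_c)$, then $\langle M\rangle/|\La|\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The field can be traded for a constraint. Let $\rho$ be a limit of the density of down spins in undoped ground states. A mixture of the two phases with hole density $\delta<\delta_c$ has down-spin density $(1-\delta/\delta_c)\rho$. Prescribe these two densities in the model with $h=0$. Its ground states then satisfy the hypothesis of Theorem \ref{T2}, so they separate as well.
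\end{remark}

Both theorems follow from one operator inequality.

\begin{proposition}\label{P}
Under the same assumptions, let $\mu\in[\mu_c,2\mu_c]$ and $z\in\mathbf Z^d$. There is $c_*>0$, independent of $n$, such that
\[
H+(2d-\mu)N+P(\mu)|\La|\ \ge\ c_*\sum_xn^h_x\nu_{x+z}+c_*\,\one_{\mu>\mu_c}\,M-o(|\La|).
\]
\end{proposition}

\begin{notation}\label{consts}
The letters $c,C$ and the symbols $\lesssim,\asymp$ involve positive constants that depend only on $d$. Parameters are chosen in this order. First come a large $K$ and a small $\lambda$, depending only on $d$; the constants $c,C$ do not depend on them. Then $\eta$ is taken small, then $J$ small, and finally $n\to\infty$. The symbol $o(\cdot)$ refers to this last limit and is uniform in all configurations. Distances are measured in the supremum norm, and $A_-=\max(-A,0)$.
\end{notation}

\section{Preliminary results}\label{prelim}

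\subsection{Holes and spins}

We give each empty site a fictitious up spin. The Hilbert space becomes a subspace of $\mathcal F\otimes(\mathbf C^2)^{\otimes\La}$, where $\mathcal F$ is the Fock space of spinless fermions $f_x$, the holes. If $X$ is the set of holes and $Y$ the set of down spins, the subspace is defined by $X\cap Y=\emptyset$. We write a vector as $\Psi=(\Psi(Y))_Y$ with $\Psi(Y)\in\mathcal F$.

Let $b_x$ turn a down spin at $x$ into an up spin, so that $\nu_x=b_x^*b_x$. Let $\tau_{xy}$ exchange the spins at $x$ and $y$. Substituting $\tilde c_{x\uparrow}=(-1)^xf_x^*(1-\nu_x)$ and $\tilde c_{x\downarrow}=(-1)^xf_x^*b_x$ gives, as quadratic forms on the subspace,
\begin{equation}\label{split}
H+2dN=T+JD+J(G_\La-\eta M).
\end{equation}
Here, with $e=xy$ running over edges,
\begin{gather*}
T=\sum_e(f_x-\tau_ef_y)^*(f_x-\tau_ef_y),\qquad D=\frac12\sum_e(1-\tau_e)\one_{e\cap X\ne\emptyset},\\
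G_S=\sum_{e\subset S}G_e,\qquad G_e=\nu_x+\nu_y-\tfrac12(1-\tau_e).
\end{gather*}
The operator $G_e$ equals $0$ on two up spins, $2$ on two down spins, and $\frac12(1+\tau_e)$ otherwise. Hence $T$, $D$ and $G_e$ are nonnegative. For $S\subset\La$ we define $T_S,D_S,N_S,M_S$ by restricting the sums to $S$.

\begin{notation}
A \emph{state} is a pair $(x,Y)$ with $x\notin Y$. A \emph{move} $m$ joins $(x,Y)$ to $(y,\tau_{xy}Y)$, where $xy$ is an edge. We put $\Phi_x=f_x\Psi$ and $g(m)=\|\Phi_x(Y)-\Phi_y(\tau_{xy}Y)\|$. Then
\[
\langle\Psi,T\Psi\rangle=\sum_mg(m)^2 .
\]
For a weight $w(e,Y)\ge0$, the form $T[w]$ is $\sum_mw\,g(m)^2$. Here $w$ is evaluated at the edge of $m$ and at one of its two states, chosen by a fixed orientation of the edges.
\end{notation}

If $e=xy$ does not meet $Y$, the move leaves $Y$ unchanged and $g(m)=\|(f_x-f_y)\Psi(Y)\|$. This is the free kinetic energy on that edge. We write $\dG(q)$ for the second quantisation of a one-body form $q$.

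\subsection{Scales and blocks}

Fix $\mu\in[\mu_c,2\mu_c]$ and set
\[
P=P(\mu),\quad R=\mu^{-1/2},\quad \eps=\kappa^{3/20},\quad s=\lfloor\eps R\rfloor,\quad M_0=K\mu/J .
\]
For small $J$ we have $P\asymp R^{-d-2}\asymp J\kappa$. Since $\eta^2\lesssim\kappa\le\eta$, the following limits hold as $\eta\to0$:
\begin{equation}\label{scales}
\begin{gathered}
\eps\to0,\qquad \frac{\eta}{\eps^d}\to0,\qquad \frac{M_0}{s^d}\asymp\frac{K\kappa}{\eps^d}\to0,\qquad Js^{d+2}\asymp\frac{\eps^{d+2}}\kappa\to\infty,\\
Js^{d+\frac12}M_0^{\frac3{2d}}\asymp K^{\frac3{2d}}\eps^{d+\frac12}\kappa^{\frac3{2d}-1}\to0 .
\end{gathered}
\end{equation}
The last power of $\kappa$ is $1/8$ for $d=2$ and $1/40$ for $d=3$. At fixed $\eta$, we have $s\to\infty$ as $J\to0$.

We partition $\La$ into boxes with sides $s$ or $s+1$, called \emph{blocks}. Given $Y$, a block $B$ is \emph{light} if $M_B<M_0$, \emph{heavy} if $M_B\ge\lambda|B|$, and \emph{ordinary} otherwise. We set
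\[
\chi_B=\one_{N_B\ge1},\qquad \vartheta_B=\min(1,M_0/M_B),\qquad U_B=J\vartheta_BM_B=J\min(M_B,M_0).
\]
The function $U$ equals $U_B$ on $B$. It is at most $K\mu$, with equality outside the light blocks.

\subsection{The undoped magnet}

Let $-\kappa_\La|\La|$ be the lowest eigenvalue of $G_\La-\eta M$, so that $\kappa_\La\to\kappa$. Let $\partial S$ be the set of edges leaving $S$.

\begin{lemma}\label{magnet}
\begin{enumerate}
\item We have $\eta^2/(8d)\le\kappa\le\eta$.
\item For every $S\subset\La$, $\ G_S-\eta M_S\ge-\kappa_\La|S|-2|\partial S|$.
\item There is $c_\lambda>0$ such that, for large $s$, $G_B\ge c_\lambda|B|$ on the subspace $M_B\ge\lambda|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The upper bound follows from $G_\La\ge0$. The product state with factors $\sqrt{1-\rho}\,|{\uparrow}\rangle+(-1)^x\sqrt\rho\,|{\downarrow}\rangle$ has energy $2d\rho^2-\eta\rho$ per site. Take $\rho=\eta/(4d)$.

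2. Restrict a translation-invariant mixed ground state to $S^c$. Since $G_e\ge0$, its energy there is at most $-\kappa_\La|S^c|$. Use its product with a ground state on $S$ as a trial state on $\La$, and note that $\|G_e\|=2$.

3. Let $Q$ be a cube of fixed size with $|Q|\ge4/\lambda$. A vector in the kernel of $G_Q$ changes sign when a down spin hops, and vanishes when two down spins are adjacent. So it has $M_Q\le1$, and $G_Q\ge c_Q(M_Q-1)$ with $c_Q>0$. Sum this over disjoint copies of $Q$ that cover all but $O(s^{d-1})$ sites of $B$.
\end{proof}

\subsection{Moving a hole}

A hole that goes around a plaquette permutes the other three spins cyclically. Every rearrangement of three two-valued spins is a cyclic one. This gives the following operation, which we call an \emph{exchange}.

Let $e$ be an edge that does not contain the hole. Bring the hole to a plaquette containing $e$, along a path that avoids $e$. If the two spins of $e$ differ, go once around the plaquette in the appropriate direction. Then retrace the path. This joins $(x,Y)$ to $(x,\tau_eY)$.

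Let $\gamma_{xy}$ be the path from $x$ to $y$ that adjusts the coordinates one after another.

\begin{lemma}\label{paths}
For $x\notin Y$, the states $(x,Y)$ and $(y,\tau_{xy}Y)$ are joined by at most $C|x-y|$ moves, all within distance $C$ of $\gamma_{xy}$. For given $x,y$, each move is used at most $C$ times as $Y$ varies.
\end{lemma}

\begin{proof}
Write $\gamma_{xy}=(x_0,\dots,x_k)$. By symmetry assume that all coordinates increase along it. Move the hole along this path. It remains to exchange the spins on the edges $x_{k-2}x_{k-1},\dots,x_0x_1$, in this order.

Send the hole to $y+\mathbf e_1$, then to $y+\mathbf e_1-\mathbf e_2$, and then backwards along $\gamma_{xy}+\mathbf e_1-\mathbf e_2$. This route avoids $x_0,\dots,x_{k-1}$, because any two points of $\gamma_{xy}$ are comparable coordinatewise. Perform each exchange, by a detour of bounded length, as the hole passes the edge. Finally retrace the route to $y$.

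Each edge is used a bounded number of times. At those times the configuration is $\pi Y$, where $\pi$ belongs to a bounded list of permutations that does not depend on $Y$. This gives the last assertion.
\end{proof}

We shall also use that at most $C\ell^{d+1}$ pairs with $|x-y|\le\ell$ have a path $\gamma_{xy}$ passing within bounded distance of a given edge.

\begin{lemma}\label{pauli}
For every block $B$, we have $N_B\le C\chi_B+Cs^2T_B$.
\end{lemma}

\begin{proof}
Let $B^\circ$ be $B$ with a boundary layer of large fixed width removed. Lemma \ref{paths} and the Cauchy--Schwarz inequality give
\[
\sum_{x,y\in B^\circ}\|\Phi_x-\tau_{xy}\Phi_y\|^2\lesssim s^{d+2}\langle T_B\rangle .
\]
For $x\ne y$ we have $\langle\Phi_x,\tau_{xy}\Phi_y\rangle=\langle\Phi_x,\Phi_y\rangle+\langle b_x^*\Phi_x,b_y^*\Phi_y\rangle$. The operators $\sum_{B^\circ}f_x$ and $\sum_{B^\circ}b_x^*f_x$ have norm at most $|B^\circ|^{1/2}$, by the anticommutation relations. So the left side is at least $2|B^\circ|(\langle N_{B^\circ}\rangle-2)$ when $\|\Psi\|=1$.

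The function $x\mapsto\|\Phi_x\|$ has Dirichlet energy at most $\langle T_B\rangle$ on $B$. The Poincar\'e inequality therefore gives $\langle N_B\rangle\lesssim\langle N_{B^\circ}\rangle+s^2\langle T_B\rangle$. Hence $N_B\le C+Cs^2T_B$. Since $T_B\ge0$ commutes with $N_B$, the constant can be replaced by $C\chi_B$.
\end{proof}

\subsection{Two one-body lemmas}

For $\Om\subset\La$ we define a local volume fraction and a smeared perimeter:
\[
m_\Om(x)=R^{-d}\sum_{y\in\Om}\Big(1+\frac{|x-y|}R\Big)^{-d-5},\qquad \cS(\Om)=\sum_{x\notin\Om}m_\Om(x).
\]
Note that $m_\Om\lesssim1$, and that $m_\Om(x)\asymp m_\Om(x')$ when $|x-x'|\le R$. The first lemma gives the surface tension.

\begin{lemma}\label{fermi}
Let $a_0\in(0,1)$. There are $c,C,K_0>0$, depending only on $d$ and $a_0$, such that the following holds for small $\mu$. Let $a_e\in[a_0,1]$, $\beta(x)\in[0,1]$ and $V(x)\ge0$, and put
\[
L=\nabla^*a\nabla-\mu(1+\beta)+V\one_\Om+K_0\mu\one_{\Om^c},\qquad v(x)=\beta(x)+\sum_{e\ni x}(1-a_e).
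\]
Then
\[
\Tr L_-\le P|\Om|-cP\cS(\Om)-cR^{-d}\sum_{x\in\Om}\min(V(x),\mu)+CP\sum_xv(x)m_\Om(x)+o(|\Om|).
\]
\end{lemma}

The second lemma says that down spins are transparent to the holes, up to a constant factor in the kinetic energy near them. We let $\La'$ be the set of sites at distance more than $500s$ from all heavy blocks.

\begin{lemma}\label{average}
Let $\lambda$ be small. For every $Y$ there are a set $\cA=\cA(Y)\supset Y$ and a form
\[
q_Y(\ph)=\sum_{y,y'\notin Y}k(y,y')|\ph(y)-\ph(y')|^2,\qquad k\ge0,
\]
with the following properties.
\begin{enumerate}
\item For every block $B$, $\ |\cA\cap B|\lesssim\sum_{\dist(B',B)\le500s}M_{B'}$.
\item The kernel $k$ has range at most $50s$, and $\sum_{y'}(k(y,y')+k(y',y))|y-y'|^2\lesssim1$.
\item $\bigoplus_Y\dG(q_Y)\lesssim T[\one_\cA]$, where $\one_\cA(e,Y)=1$ if $e$ meets $\cA(Y)$ and is $0$ otherwise.
\item There is a linear map $\ph\mapsto\tilde\ph$ from $\ell^2(\La\setminus Y)$ to $\ell^2(\La')$, of norm at most $C$ and range at most $s$, such that $\tilde\ph=\ph$ outside $\cA$ and
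\[
\sum_{e\subset\La',\,e\cap\cA\ne\emptyset}|\nabla_e\tilde\ph|^2\lesssim q_Y(\ph)+\sum_{e\cap Y=\emptyset,\,e\cap\cA\ne\emptyset}|\nabla_e\ph|^2,\qquad
\|\ph-\tilde\ph\|^2_{\La'\setminus Y}\lesssim s^2q_Y(\ph).
\]
\end{enumerate}
\end{lemma}

\section{Proofs}\label{proofs}

\subsection{Strategy of the proof}

The proof of Proposition \ref{P} has four steps.

\noindent 1. We spend part of the spin energy, in the blocks that contain a hole, to produce the repulsive potential $U$ for the holes.

\noindent 2. We bound the kinetic energy below by a one-body operator for each fixed $Y$, and split this operator over separate clusters.

\noindent 3. We show that a cluster gains at most $P$ per site, minus a surface term.

\noindent 4. We cut the spin system only around the holes and the clusters connected to them. The cost of the cut is paid by the surface term and by $U$.

The restriction in the last step is what makes the result exact. The undoped ground state may contain rare polarised regions at a positive density. Cutting around all of them would produce an error proportional to $|\La|$.

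\subsection{Down spins repel holes}

The part of the spin energy that we spend is
\[
W=\frac J2\sum_B\vartheta_B\chi_BG_B .
\]

\begin{lemma}\label{repel}
There is a weight $w$, supported on the edges inside blocks, such that
\[
c\sum_BU_BN_B\le W+JD+T[w],\qquad w\le\tfrac14,\qquad \sum_{e\subset B}w(e,Y)\lesssim s^2U_B|B| .
\]
\end{lemma}

\begin{proof}
We have $M_B\le\sum_{xy\subset B}(\nu_x+\nu_y)=G_B+\frac12\sum_{e\subset B}(1-\tau_e)$. Multiply by $\chi_B$ and use $\chi_B\le\one_{e\cap X\ne\emptyset}+\sum_{x\in B\setminus e}n^h_x$. This gives
\begin{equation}\label{rep1}
\chi_BM_B\le\chi_BG_B+D_B+\frac12\sum_{e\subset B}\sum_{x\in B\setminus e}n^h_x(1-\tau_e).
\end{equation}
The expectation of $n^h_x(1-\tau_e)$ is $\frac12\sum_Y\|\Phi_x(Y)-\Phi_x(\tau_eY)\|^2$. Only sets $Y$ with one point on $e$ contribute.

Join $(x,Y)$ to $(x,\tau_eY)$ by an exchange inside $B$. Choose a path that stays within bounded distance of the straight segment from $x$ to $e$ and has boundedly many edges at each distance from $e$. Put $\rho(m)=1+\dist(m,e)$. Then $\sum\rho^{-1/2}\lesssim s^{1/2}$ along the path, so
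\[
\|\Phi_x(Y)-\Phi_x(\tau_eY)\|^2\lesssim s^{1/2}\sum_{m\text{ on the path}}\rho(m)^{1/2}g(m)^2 .
\]
A given move is used by at most $Cs^d\rho^{1-d}$ starting states $(x,Y)$. All intermediate configurations have the same $M_B$, and have a down spin of $B$ within distance $2$ of $e$. Hence the last term of \eqref{rep1}, multiplied by $J\vartheta_B$, is at most $T[w_B]$, where
\[
w_B(e,Y)=CJ\vartheta_Bs^{d+\frac12}\sum_{y\in Y\cap B}\big(1+\dist(e,y)\big)^{\frac32-d}\qquad(e\subset B).
\]
The sum over $y$ is at most $CM_B^{3/(2d)}$, and $\vartheta_BM_B^{3/(2d)}\le M_0^{3/(2d)}$. So $\sup w_B$ is small by \eqref{scales}. Summing over $e$ instead gives $\sum_ew_B\lesssim s^{d+2}U_B$.

Since $T_B$ commutes with $M_B$, Lemma \ref{pauli} gives $U_BN_B\le CJ\vartheta_B\chi_BM_B+Cs^2U_BT_B$. Insert \eqref{rep1} and take $w=w_B+s^2U_B$ on the edges of $B$. This weight is small because $s^2U_B\le K\eps^2$.
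\end{proof}

\subsection{Reduction to clusters}

Let $Z=Z(Y)$ be the union of the blocks within distance $700s$ of a heavy block. Let $\one_Z(e,Y)$ indicate that $e$ lies inside such a block. Moves inside a block do not change $Z$.

We divide $T$ into four parts. The part $T[w]$ goes to Lemma \ref{repel}, the part $\frac14T[\one_\cA]$ to Lemma \ref{average}, and the part $\frac14T[\one_Z]$ to Lemma \ref{pauli}. Of the rest we keep only the moves on edges that avoid $Y$. For a constant $c_1>0$ depending only on $d$, we obtain
\begin{equation}\label{onebody}
T-\mu N+JD+W\ \ge\ \bigoplus_Y\dG(\hh_Y+c_1U)-Cs^{-2}\sum_{B\subset Z}\chi_B ,
\end{equation}
where $\hh_Y$ is the form on $\ell^2(\La\setminus Y)$ given by
\[
\hh_Y(\ph)=\sum_{e\cap Y=\emptyset}\big(1-w-\tfrac14\one_\cA-\tfrac14\one_Z\big)|\nabla_e\ph|^2+c_1q_Y(\ph)
+\sum_x\big(c_1U+c_1s^{-2}\one_Z-\mu\big)|\ph(x)|^2 .
\]

Light and heavy blocks are called \emph{seeds}. Two blocks are \emph{close} if their distance is at most $10R$. A \emph{cluster} is a connected component of the set of seeds for this relation.

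Choose functions with $\theta_0^2+\sum_\cC\theta_\cC^2=1$ and Lipschitz constant $C/R$, such that $\theta_\cC=1$ within distance $R$ of the cluster $\cC$ and $\theta_\cC=0$ beyond distance $4R$. By part 2 of Lemma \ref{average}, the IMS localisation error for $\hh_Y$ is at most $C\mu$. It is supported in ordinary blocks, where $U=K\mu$. For large $K$ we also have $\theta_0\hh_Y\theta_0\ge0$. Hence
\begin{equation}\label{IMS}
\hh_Y+c_1U\ge\sum_\cC\theta_\cC\hh_Y\theta_\cC+\frac{c_1}2U .
\end{equation}

Let $Z_\cC$ be the part of $Z$ around the heavy blocks of $\cC$. Let $\Om_\cC$ be the union of $Z_\cC$ and the light blocks of $\cC$. These sets are disjoint for different clusters. Let $M^*_\cC$ be the number of down spins in $\Om_\cC\setminus Z_\cC$.

\begin{lemma}\label{cluster}
For every cluster $\cC$,
\[
\Tr(\theta_\cC\hh_Y\theta_\cC)_-\le P|\Om_\cC|-cP\cS(\Om_\cC)-\frac cKJ\eps^dM^*_\cC+CP|Z_\cC|+o(|\Om_\cC|).
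\]
\end{lemma}

\begin{proof}
Since $0\le\theta_\cC\le1$, it suffices to treat the restriction of $\hh_Y$ to functions $\ph$ supported within distance $4R$ of $\cC$. Within distance $6R$ of $\cC$, every block outside $\Om_\cC$ is ordinary and lies outside $Z$.

Let $\zeta$ have Lipschitz constant $C/s$, vanish outside $\La'$, and equal $1$ at distance more than $600s$ from the heavy blocks. Put $\psi=\zeta\tilde\ph$. This function is defined on all of $\La$ and is supported within distance $5R$ of $\cC$. We compare the terms of $\hh_Y(\ph)$ with expressions in $\psi$.

\smallskip\noindent\textbf{1. Kinetic energy.} On edges that avoid $\cA\cup Z$ we have $\psi=\ph$, with coefficient $1-w$. For the other edges, Lemma \ref{average} gives
\[
\sum_{e\cap(\cA\cup Z)\neq\emptyset}|\nabla_e\psi|^2\lesssim q_Y(\ph)+s^{-2}\|\ph\|_Z^2+\sum_{e\cap Y=\emptyset,\ e\cap(\cA\cup Z)\ne\emptyset}|\nabla_e\ph|^2 .
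\]
The coefficients of the last sum in $\hh_Y$ are at least $\frac14$. Using half of the terms $c_1q_Y$ and $c_1s^{-2}\one_Z$, we obtain a coefficient $2a_0$ for $|\nabla_e\psi|^2$ on these edges, with $a_0\in(0,\frac14)$ depending only on $d$.

\smallskip\noindent\textbf{2. Mass.} For $0\le t\le\mu$,
\[
(\mu-t)\|\ph\|^2\le(\mu-t)\|\psi\|^2+\mu\|\psi\|^2_\cA+C\mu s^2q_Y(\ph)+\mu\|\ph\|_Z^2 .
\]
Since $\mu s^2\le\eps^2$, the last two terms are absorbed by the remaining halves of $c_1q_Y$ and $c_1s^{-2}\one_Z$.

\smallskip\noindent\textbf{3. Potential.} If $B\not\subset Z$, then $|\cA\cap B|\le C\lambda|B|\le|B|/2$. The Poincar\'e inequality gives
\[
U_B\|\ph\|_B^2\ge cU_B\|\psi\|_B^2-Cs^2U_B\sum_{e\subset B}|\nabla_e\psi|^2 .
\]
This lowers the coefficients of step 1 by $Cs^2U_B\le CK\eps^2\le a_0$.

\smallskip\noindent\textbf{4. Conclusion.} Choose $K$ large compared with the constant $K_0$ of Lemma \ref{fermi}. We have shown that
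\[
\hh_Y(\ph)+t\|\ph\|^2\ge\langle\psi,(L+t)\psi\rangle\qquad(0\le t\le\mu),
\]
where $L$ is as in Lemma \ref{fermi} with $\Om=\Om_\cC$ and $V=cU\one_{Z^c}$. We take $a=1$ and $\beta=0$ beyond distance $5R$ from $\cC$. Closer to $\cC$, we take $\beta=\one_\cA$, $a=a_0$ on edges meeting $\cA\cup Z$, and $a\ge1-w-Cs^2U$ on the other edges.

By the min-max principle, the restriction of $\hh_Y$ has no more eigenvalues below $-t$ than $L$ has. Since $\hh_Y\ge-\mu$, integration over $t$ bounds the trace of its negative part by $\Tr L_-$.

The function $m_\Om$ varies slowly. Part 1 of Lemma \ref{average} and Lemma \ref{repel} thus give
\[
\sum_xv\,m_\Om\lesssim|Z_\cC|+\sum_{\dist(B,\cC)\le6R}\big(M_B+s^2U_B|B|\big)\max_Bm_\Om .
\]
The blocks of $Z_\cC$ contribute at most $C|Z_\cC|$. The blocks outside $\Om$ contribute at most $C(\lambda+K\eps^2)\cS(\Om)$, which the surface term absorbs when $\lambda$ and $\eta$ are small. After multiplication by $P$, the remaining light blocks contribute at most $C(\kappa+\eps^{d+2})JM^*_\cC$. On the other hand,
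\[
R^{-d}\sum_{x\in\Om}\min(V,\mu)\gtrsim K^{-1}J\eps^dM^*_\cC ,
\]
and this dominates the previous term by \eqref{scales}.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

Given $(X,Y)$, let $E$ be the smallest union of blocks with two properties. It contains every block close to a block with a hole, and it contains every block close to one of its own seeds. Each cluster is either contained in $E$ or disjoint from it.

Let $\Om_E$ and $Z_E$ be the unions of $\Om_\cC$ and of $Z_\cC$ over the clusters $\cC\subset E$. The set $E\setminus\Om_E$ consists of ordinary blocks, and it includes all blocks of $E$ adjacent to $E^c$. Let $n_E$ be the number of its blocks.

\smallskip\noindent\textbf{1. The energy of the holes.}
The operator $\dG(\theta_\cC\hh_Y\theta_\cC)$ commutes with the number of holes in the support of $\theta_\cC$, and vanishes when this number is zero. If the number is not zero, then $\cC\subset E$. So \eqref{onebody} and \eqref{IMS} give
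\begin{equation}\label{holes}
T-\mu N+JD+W\ge\frac{c_1}2\sum_BU_B\chi_B-\sum_{\cC\subset E}\Tr(\theta_\cC\hh_Y\theta_\cC)_--Cs^{-d-2}|Z_E| .
\end{equation}
The right side is a multiplication operator in $(X,Y)$.

\smallskip\noindent\textbf{2. The energy of the spins.}
The operator $J(G_\La-\eta M)-W$ commutes with the positions of the holes, so we fix $X$. We sort the sets $Y$ into classes according to $E$ and the numbers $(M_B)_{B\subset E}$. The set $E$ is built by inspecting only blocks that belong to it. Hence a class consists of \emph{all} $Y$ with the given numbers in the blocks of $E$.

The form of $G_e$ is a sum of nonnegative terms, each involving one pair $\{Y,\tau_eY\}$. If $e$ lies inside a block of $E$ or inside $E^c$, the two sets belong to the same class. We keep these terms and drop the others. The operator $W$ involves only blocks of $E$ and preserves the classes. We obtain a direct sum over classes of the operators
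\[
J(G_{E^c}-\eta M_{E^c})+J\sum_{B\subset E}\Big(\big(1-\tfrac12\vartheta_B\chi_B\big)G_B-\eta M_B\Big).
\]
By Lemma \ref{magnet}, the first term is at least $-J\kappa_\La|E^c|-CJs^{d-1}n_E$. For $\eta\le c_\lambda/4$, the term of a block $B$ is at least
\begin{equation}\label{blocks}
\begin{cases}
-\eta JM_B,&B\text{ light},\\
-J\kappa_\La|B|-CJs^{d-1}-\eta K\mu\chi_B,&B\text{ ordinary},\\
\frac14c_\lambda J|B|,&B\text{ heavy}.
\end{cases}
\end{equation}
For an ordinary block with a hole, we wrote the operator as $(1-\frac12\vartheta_B)(G_B-\eta M_B)-\frac12\eta M_0$.

\smallskip\noindent\textbf{3. The total energy.}
Add \eqref{holes} and the bounds of step 2, and use \eqref{split} and Lemma \ref{cluster}. The volume terms are $-P|\Om_E|-J\kappa|\La\setminus\Om_E|-o(|\La|)$. It remains to pay for three losses.

In the light blocks of $\Om_E\setminus Z_E$, each down spin loses $\eta J$ and gains $cJ\eps^d/K$. By \eqref{scales}, half of the gain remains.

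Each block of $Z_E$ loses at most $Cs^{-2}$ in total, since $K\mu$, $Ps^d$ and $Js^{d-1}$ are all $\lesssim s^{-2}$. A fixed fraction of these blocks are heavy, and each of those gains $\frac14c_\lambda J|B|$. Since $Js^{d+2}$ is large, half of this gain remains.

In $E\setminus\Om_E$, the term $\eta K\mu\chi_B$ is absorbed by $\frac{c_1}4U_B\chi_B$. The remaining loss is $CJs^{d-1}$ per block. Each such block $B$ is close to an ordinary block with a hole, or to a seed of a cluster $\cC\subset E$.
\begin{itemize}
\item In the first case, a leftover energy $\frac{c_1}4K\mu$ is shared among at most $C\eps^{-d}$ blocks.
\item In the second case, $m_{\Om_\cC}\gtrsim\eps^d$ on $B$. So $B$ contributes at least $cP\eps^ds^d$ to the surface term.
\end{itemize}
At fixed $\eta$ both gains are of order $R^{-2}$, whereas $Js^{d-1}$ is of order $R^{-3}$. For small $J$, half of these gains remains too.

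What remains is a positive multiple of $\sum_{\cC\subset E}M_\cC^*+|Z_E|+n_E$. Therefore
\begin{equation}\label{final}
H+(2d-\mu)N+P|\La|\ge c'\,|Y\cap E|+(P-J\kappa)|\La\setminus E|-o(|\La|),
\end{equation}
with $c'>0$ independent of $n$. If $\mu>\mu_c$, then $P>J\kappa$ and the right side controls $M$.

Finally, suppose that $x\in X$ and $x+z\in Y$. Either $x+z\in E$, or the path from $x$ to $x+z$ leaves $E$ through an ordinary block, which contains a down spin. In both cases $Y\cap E$ has a point within distance $|z|+s+1$ of $x$. Hence $\sum_xn^h_x\nu_{x+z}\lesssim(|z|+s)^d\,|Y\cap E|$, and the proposition follows. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Proposition \ref{P} gives
\[
\cE(\delta)\ge-P(\mu)+(\mu-2d)\delta\qquad\text{for all }\delta\text{ and all }\mu\in[\mu_c,2\mu_c].
\]
The polarised Fermi gas shows that equality holds at $\delta=\delta(\mu)$. For $\mu=\mu_c$, equality also holds at $\delta=0$, by \eqref{kappa}. By convexity it holds on $[0,\delta_c]$. This proves Theorem \ref{T1}.

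For the states of Theorem \ref{T2}, take $\mu=\mu_c$ in the first case and $\delta(\mu)=\delta$ in the second. The left side of Proposition \ref{P} then has expectation $o(|\La|)$, which gives both limits.

It remains to show that the down spins have positive density when $0<\delta<\delta_c$. The operator $H$ differs from the free hopping operator of the holes only by terms that vanish unless their site or edge carries a down spin. So $\langle H\rangle\ge\cE_F(\delta)|\La|-C\langle M\rangle-o(|\La|)$. The function $\cE_F$ is strictly convex, and the affine branch of $\cE$ is its tangent at $\delta_c$. Thus $\cE(\delta)<\cE_F(\delta)$, and $\liminf\langle M\rangle/|\La|>0$. \qed

\appendix

\section{The surface tension of the Fermi gas}\label{appA}

We prove Lemma \ref{fermi}. Here the constants may depend on $a_0$. Write $\Pi=\one_\Om$ and $\Pi^\perp=1-\Pi$, and consider the Fourier multipliers
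\[
p=(\mu-\omega)_+,\qquad u=\min\big((\omega-\mu)_+,\mu\big).
\]

\smallskip\noindent\textbf{1. The perimeter in Fourier space.}
Put $I_j=|\La|^{-1}\sum_q|\widehat\Pi(q)|^2\min(R|q|,1)^j$, where $\widehat\Pi(q)=\sum_{x\in\Om}e^{-iq\cdot x}$. We have
\[
2\cS(\Om)=R^{-d}\sum_z(1+|z|/R)^{-d-5}\sum_x|\Pi(x+z)-\Pi(x)|^2 .
\]
Plancherel's formula gives $I_2\lesssim\cS(\Om)$. Since $\Pi$ takes only the values $0$ and $1$,
\[
|\Pi(x+z)-\Pi(x)|\le|\Pi(x+z)-2\Pi(x)+\Pi(x-z)| .
\]
The kernel has a finite fourth moment on the scale $R$, so $\cS(\Om)\lesssim I_4$. As $I_4\le I_3\le I_2$, all these quantities are comparable.

For small $\mu$ we have
\begin{align*}
\int u(k+q)p(k)\,dk&\gtrsim\mu^2R^{-d}\min(R|q|,1)^3,\\
\int|p(k+q)-p(k)|^2dk&\lesssim\mu^2R^{-d}\min(R|q|,1)^2 .
\end{align*}
For the first bound, when $R|q|$ is small, both factors are $\gtrsim|q|/R$ on a set of measure $\gtrsim|q|R^{1-d}$ next to the Fermi surface. Otherwise both are $\gtrsim\mu$ on a set of measure $\gtrsim R^{-d}$. The second bound holds because $0\le p\le\mu$, $|\nabla p|\lesssim1/R$, and $p$ is supported in a set of measure $\lesssim R^{-d}$.

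The corresponding Riemann sums converge uniformly in $q$ as $n\to\infty$. Hence
\begin{equation}\label{traces}
\Tr(\Pi u\Pi p)\ge c\mu P\cS(\Om)-o(|\Om|),\qquad \Tr(\Pi p\Pi^\perp p\Pi)\le C\mu P\cS(\Om)+o(|\Om|).
\end{equation}

\smallskip\noindent\textbf{2. The perturbation.}
Let $\cV=\nabla^*(1-a)\nabla+\mu\beta$, so that $0\le\cV\le(1-a_0)\omega+\mu$. Let $F$ be a fixed smooth function of $\omega/\mu$ with values in $[0,1]$, equal to $1$ for $\omega\le8\mu/a_0$ and to $0$ for $\omega\ge16\mu/a_0$. Then
\[
\cV\le(1+\tfrac{a_0}2)(1-F)\cV(1-F)+CF\cV F .
\]
The first term is at most $(\omega-2\mu)\one_{\omega\ge8\mu/a_0}$. For the second, $F\cV F\le2\Pi F\cV F\Pi+C\mu\Pi^\perp$. Therefore
\[
\omega-\mu-\cV\ge u-p-C\,\Pi F\cV F\Pi-C\mu\Pi^\perp .
\]
The kernels of $F$ and $\nabla F$ decay rapidly on the scale $R$, with sizes $R^{-d}$ and $R^{-d-1}$. This gives
\begin{equation}\label{pert}
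\Tr(\Pi F\cV F\Pi)\lesssim P\sum_xv(x)m_\Om(x).
\end{equation}

\smallskip\noindent\textbf{3. Conclusion.}
For any $K'>0$,
\[
u\ge\tfrac12\Pi u\Pi-\mu\Pi^\perp,\qquad
p\le\Pi p\Pi+(K'+1)\mu\Pi^\perp+\frac1{K'\mu}\Pi p\Pi^\perp p\Pi .
\]
Set $A_1=\frac12\Pi u\Pi+\min(V,\mu)\Pi$ and $A_2=\Pi p\Pi$. If $K_0\ge K'+C$, then
\[
L\ge A_1-A_2-\frac1{K'\mu}\Pi p\Pi^\perp p\Pi-C\,\Pi F\cV F\Pi .
\]
Both $A_1$ and $A_2$ are nonnegative, with norm at most $2\mu$. Let $\gamma$ be any orthogonal projection. Inserting $1=\gamma+(1-\gamma)$ in the Hilbert--Schmidt norm of $A_2^{1/2}A_1^{1/2}$, we find
\[
\Tr(A_1A_2)\le4\mu\big(\Tr\gamma A_1+\Tr(1-\gamma)A_2\big).
\]
Consequently $\Tr\gamma(A_1-A_2)\ge-\Tr A_2+(4\mu)^{-1}\Tr(A_1A_2)$. Moreover $\Tr A_2=P|\Om|+o(|\Om|)$ and
\[
\Tr(A_1A_2)=\tfrac12\Tr(\Pi u\Pi p)+P\sum_{x\in\Om}\min(V,\mu)+o(|\Om|).
\]
Take $\gamma=\one_{L<0}$, use \eqref{traces} and \eqref{pert}, and choose $K'$ large. Since $P/\mu\asymp R^{-d}$, the lemma follows. \qed

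\section{Averaging over groups of down spins}\label{appB}

We prove Lemma \ref{average}. With $Q$ running over the lattice cubes of side at most $s$, set
\[
r(x)=r(x,Y)=\max_Q\Big(4\big(|Y\cap Q|-\tfrac14|Q|\big)_+^{1/d}-\tfrac1{100}\dist(x,Q)\Big)_+ .
\]
This function is at most $4s$, is positive on $Y$, and has Lipschitz constant $1/100$. It is also stable under changes of $Y$:
\begin{equation}\label{stable}
|r(x,Y)-r(x,Y')|\le4\,|Y\triangle Y'|^{1/d}.
\end{equation}
Let $\cA$ be the set of sites within distance $C_1$ of $\{r>0\}$, where the constant $C_1$ is fixed in step 2. Put
\[
k(y,y')=(r(y)+1)^{-d-2}\quad\text{if }\dist(y,\{r>0\})\le3\text{ and }|y-y'|\le10(r(y)+1),
\]
and $k(y,y')=0$ otherwise. On the support of $k$ we have $r(y)+1\asymp r(y')+1$, which gives part 2 of the lemma.

\smallskip\noindent\textbf{1. The volume of $\cA$.}
Each point of $\cA$ lies in a bounded dilate of a cube $Q$ with $|Y\cap Q|>|Q|/4$, at distance at most $400s+C_1$ from that cube. The Vitali covering lemma gives part 1.

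\smallskip\noindent\textbf{2. Comparison with $T$.}
The expectation of $\bigoplus_Y\dG(q_Y)$ is
\[
\sum_Y\sum_{y,y'\notin Y}k(y,y')\|\Phi_y(Y)-\Phi_{y'}(Y)\|^2 .
\]
Consider one term and put $\ell=r(y,Y)+1$. Since $\tau_{yy'}Y=Y$, Lemma \ref{paths} bounds it by $C\ell^{-d-1}\sum g(m)^2$, where the sum runs over the moves of the path.

Let $z$ be an endpoint of such a move and $Y'$ either of its configurations. Then $|z-y|\le10\ell+C$ and $|Y\triangle Y'|\lesssim\ell$. By the Lipschitz bound and \eqref{stable},
\[
r(z,Y')+1\asymp\ell .
\]
So the move determines $\ell$ up to a constant factor. It is therefore used by at most $C\ell^{d+1}$ triples $(y,y',Y)$, and its total weight is bounded.

We check that $z\in\cA(Y')$. If $\ell$ exceeds a large constant, then $r(z,Y')>0$. Otherwise the path has bounded length and lies within bounded distance of $\{r(\cdot,Y)>0\}$. In that case either $Y'=Y$, or $Y'$ has a point within bounded distance of $z$. A large $C_1$ covers both possibilities. This proves part 3.

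\smallskip\noindent\textbf{3. The averaging map.}
Let $x\in\La'$. The cubes that contribute to $r(x)$ meet no heavy block, so $r(x)\le C\lambda^{1/d}s\le s/2$. Let $Q$ be the cube of radius $\lfloor r(x)/2\rfloor$ centred at $x$. By the definition of $r$,
\[
|Y\cap Q|\le\tfrac14|Q|+(r(x)/4)^d\le\tfrac12|Q| .
\]
Let $\pi_x$ be the probability on $\La\setminus Y$ proportional to $(r(x)+1-|x-y|)_+$, and put
\[
\tilde\ph(x)=\sum_y\pi_x(y)\ph(y).
\]
If $r(x)=0$, then $\tilde\ph(x)=\ph(x)$. The bound on $|Y\cap Q|$ shows that the normalising factor of $\pi_x$ is $\asymp(r(x)+1)^{d+1}$. Hence, for neighbours $x,x'\in\La'$,
\[
\pi_x\lesssim(r(x)+1)^{-d},\qquad |\pi_x-\pi_{x'}|\lesssim(r(x)+1)^{-d-1}.
\]
The first bound and the Schur test show that $\ph\mapsto\tilde\ph$ is bounded. With Jensen's inequality it also gives, for $x\notin Y$ with $r(x)>0$,
\[
|\ph(x)-\tilde\ph(x)|^2\lesssim s^2\sum_yk(x,y)|\ph(x)-\ph(y)|^2 .
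\]

For the gradient, let $r(x)>0$, and let $S_x$ be the set of $y\notin Y$ with $|y-x|\le r(x)+3$. The difference $\pi_x-\pi_{x'}$ is supported in $S_x$ and has sum zero. Thus
\begin{align*}
|\tilde\ph(x)-\tilde\ph(x')|^2&\lesssim(r(x)+1)^{-2d-2}\sum_{y,y'\in S_x}|\ph(y)-\ph(y')|^2\\
&\lesssim(r(x)+1)^{-d}\sum_{y,y'\in S_x}k(y,y')|\ph(y)-\ph(y')|^2 .
\end{align*}
A site $y$ belongs to at most $C(r(y)+1)^d$ sets $S_x$, so the sum over $x$ is $\lesssim q_Y(\ph)$. On an edge where $r$ vanishes at both ends, both sites lie outside $Y$ and $\nabla_e\tilde\ph=\nabla_e\ph$. This proves part 4. \qed

\end{document}
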